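\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand\eps{\varepsilon}
\newcommand\R{{\mathbf{R}}}
\newcommand\C{{\mathbf{C}}}
\newcommand\Z{{\mathbf{Z}}}
\newcommand\loc{{\operatorname{loc}}}
\newcommand\rad{{\operatorname{rad}}}

\theoremstyle{plain}
  \newtheorem{theorem}[subsection]{Theorem}
  \newtheorem{proposition}[subsection]{Proposition}
  \newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
  \newtheorem{remark}[subsection]{Remark}
\theoremstyle{definition}
  \newtheorem{definition}[subsection]{Definition}

\begin{document}

\title[Minimal-mass blowup by elementary means]{An elementary construction of minimal-mass blowup solutions of the mass-critical NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tao, Visan, and Zhang proved that if the critical mass of the equation $iu_t+\Delta u=\mu|u|^{4/d}u$ is finite, then some solution of that mass blows up in both time directions, and every such solution is almost periodic modulo the symmetries. We prove this theorem, in all dimensions and for both signs, from the classical Strichartz estimates and the local existence theory. No bilinear restriction theorem, refined Strichartz inequality, or profile decomposition is used. Instead we find one bubble of concentration by counting approximate right angles in a single time slice of the nonlinearity, and then show that this bubble carries all the mass.
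\end{abstract}

\maketitle

\section{Introduction}

\subsection{The mass-critical equation}

Let $d\ge1$ and $\mu=\pm1$. This paper concerns the nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
iu_t+\Delta u=F(u),\qquad F(z):=\mu|z|^{4/d}z.
\end{equation}
Throughout, $q:=2+4/d$ and $q'$ is the dual exponent, so that $|F(z)|^{q'}=|z|^q$. A \emph{solution} on an interval $I$ is a function $u:I\times\R^d\to\C$ which belongs to $C^0_tL^2_x\cap L^q_{t,x}$ on compact subintervals of $I$ and satisfies \eqref{nls} in Duhamel form. The \emph{mass} and the \emph{scattering size} are
$$
M(f):=\int_{\R^d}|f|^2\,dx,\qquad S_J(u):=\int_{I\cap J}\int_{\R^d}|u|^q\,dx\,dt .
$$
We write $S$, $S_{\ge t}$, $S_{\le t}$ when $J$ is $\R$, $[t,+\infty)$, $(-\infty,t]$, and abbreviate $L^q_{t,x}(J\times\R^d)$ to $L^q(J)$. Implied constants may always depend on $d$.

\begin{definition}[Blowup]
A solution $u$ on $I$ \emph{blows up forward} if $S_{\ge t}(u)=\infty$ for some (hence every) $t\in I$. It \emph{blows up backward} if the same is true of $S_{\le t}(u)$.
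\end{definition}

The following classical result is the only fact about \eqref{nls} that we quote.

\begin{theorem}[Local theory, \cite{cw,caz}]\label{lwp}
Each datum $u(t_0)\in L^2_x(\R^d)$ determines a unique maximal-lifespan solution $u$, of which every solution with that datum is a restriction. The lifespan $I$ is open, and $M(u):=M(u(t))$ does not depend on $t$. If $\sup I$ is finite then $u$ blows up forward, and if $\inf I$ is finite then $u$ blows up backward.
\end{theorem}

Let $A(m)$ be the supremum of $S(u)$ over all solutions with $M(u)\le m$. This is a non-decreasing function of $m$, and the \emph{critical mass} is
$$
m_0:=\sup\{m\ge0:A(m)<\infty\}.
$$
By Theorem \ref{lwp}, maximal-lifespan solutions of mass less than $m_0$ are global.

\subsection{The symmetries}

Let $G$ be the group of unitary operators
$$
gf(x)=\lambda^{-d/2}e^{i\theta}e^{ix\cdot\xi_0}f\Big(\frac{x-x_0}{\lambda}\Big),
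\qquad \theta\in\R,\quad x_0,\xi_0\in\R^d,\quad\lambda>0,
$$
on $L^2_x(\R^d)$. If $u$ is a solution on $I$, then
$$
T_gu(t,x):=\lambda^{-d/2}e^{i\theta}e^{ix\cdot\xi_0-it|\xi_0|^2}
u\Big(\frac t{\lambda^2},\frac{x-x_0-2t\xi_0}{\lambda}\Big)
$$
is a solution on $\lambda^2I$ with the same mass and scattering size, and $T_gu(\lambda^2t)$ lies in the orbit $Gu(t)$. Because $G$ acts by isometries, the quotient topology of $G\backslash L^2_x(\R^d)$ is given by the distance $\inf_g\|gf-f'\|_2$, so precompactness can be tested with sequences.

\subsection{Main result}

A solution $u$ on $I$ is \emph{almost periodic modulo $G$} if $\{Gu(t):t\in I\}$ is precompact in $G\backslash L^2_x(\R^d)$. Our purpose is to give a simple proof of the following result of Tao, Visan, and Zhang, \cite[Theorem 1.13]{tvz}.

\begin{theorem}[Minimal-mass blowup solutions]\label{main}
Let $d\ge1$ and $\mu=\pm1$ be such that $m_0<\infty$. Then some maximal-lifespan solution of mass $m_0$ blows up both forward and backward. Every maximal-lifespan solution with these properties is almost periodic modulo $G$.
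\end{theorem}

\begin{remark}[Earlier proofs]
The proof in \cite{tvz} develops ideas of Bourgain, \cite{bourg}, Keraani, \cite{keraani}, and Kenig and Merle, \cite{km}. Like the later account of Killip and Visan, \cite{kv}, it rests on the linear profile decomposition of Merle--Vega, \cite{mv}, Carles--Keraani, \cite{ck}, and B\'egout--Vargas, \cite{bv}. That decomposition comes from iterating an inverse Strichartz theorem, which in general dimension is derived from Tao's bilinear restriction theorem, \cite{tao}, through a Whitney decomposition and a refined Strichartz inequality. The alternative argument sketched in \cite[Section 8]{tvz} extracts only one bubble, but it too depends on \cite{tao}.

Jao, Killip, and Visan, \cite{jkv}, found a physical-space proof of the inverse theorem for $d=1$: they locate a time scale by a $TT^*$ argument and then prove an $L^4$ estimate. They point out that in higher dimensions one would need an exponent between $2$ and $4$, and a way to exploit ellipticity. Jao's extension to higher dimensions, \cite{jao}, returns to bilinear restriction theory.
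\end{remark}

\begin{remark}[The present proof and its sources]
There are two simplifications. The first removes restriction theory. As in \cite{jkv}, we find the scale first and use $L^4$ afterwards. However, we apply the $L^4$ estimate to a truncated time slice of $F(u)$ rather than to the initial datum. This slice is bounded in $L^1_x\cap L^\infty_x$, which makes $L^4$ usable in every dimension, and what remains is an easy count of right angles (Lemma \ref{tubes}). Slicing in time, changing variables pseudoconformally, and expanding an $L^4$ norm is the method of Mockenhaupt and Tao, \cite{mt}, for paraboloids over finite fields; they credit the Euclidean use of the underlying identities to Carbery. For its link with rectangles see \cite{rs,lewko}; the latter paper also removes structured pieces greedily, as we do. We are not aware of an earlier use of this method to prove concentration for \eqref{nls}.

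The second simplification removes the profiles. We find the bubble in the nonlinear solution itself and move the time origin to it. It is then enough to split the data once, into a weak limit and a remainder, in the manner of Brezis and Lieb, \cite{bl}. Thus we need neither asymptotically orthogonal frames nor wave operators. We keep from \cite{tvz} the reduction to a Palais--Smale condition and the use of a stability lemma, both of which are proved below.
\end{remark}

\begin{remark}
Dodson has since shown that $m_0=\infty$ when $\mu=+1$, and that $m_0$ is the mass of the ground state when $\mu=-1$; see \cite{dodson} and the references there. His arguments start from Theorem \ref{main}. For $d=2$, $\mu=+1$, where Theorem \ref{main} is vacuous, a recent preprint of Wang, \cite{wang}, proves scattering without profile decompositions. We use none of these results.
\end{remark}

\section{The key compactness statement}

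Both halves of Theorem \ref{main} follow from this variant of \cite[Proposition 2.1]{tvz}.

\begin{proposition}[Palais--Smale condition]\label{ps}
Assume $m_0<\infty$. Let $u_n$ be maximal-lifespan solutions and $t_n$ times in their lifespans, with $\limsup_n M(u_n)\le m_0$ and
\begin{equation}\label{both}
S_{\le t_n}(u_n)\to\infty,\qquad S_{\ge t_n}(u_n)\to\infty .
\end{equation}
Then there are a maximal-lifespan solution $v$ of mass $m_0$ which blows up both forward and backward, and a time $t_*$ in its lifespan, such that $Gu_n(t_n)\to Gv(t_*)$ along a subsequence.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main} from Proposition \ref{ps}]
Since $A(m_0+1/n)=\infty$, there is a maximal-lifespan solution $u_n$ of mass at most $m_0+1/n$ whose scattering size on some compact subinterval of its lifespan exceeds $2n$. Let $t_n$ divide that scattering size equally. Then \eqref{both} holds, and the proposition supplies the required solution $v$.

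If $u$ is any solution as in the theorem, then \eqref{both} holds with $u_n=u$ for every choice of times $t_n$. So every sequence $Gu(t_n)$ has a convergent subsequence.
\end{proof}

Sections \ref{pert-sec} and \ref{conc-sec} develop the tools for Proposition \ref{ps}, and Section \ref{ps-sec} proves it.

\section{Two perturbation lemmas}\label{pert-sec}

We use two standard estimates for the free equation (see \cite[Chapter 2]{caz}). The first is the dispersive estimate
\begin{equation}\label{disp}
\|e^{it\Delta}f\|_q\lesssim|t|^{-2/q}\|f\|_{q'}.
\end{equation}
The second is the non-endpoint Strichartz estimate. Let $2<p\le\infty$ and $2\le r<\infty$ satisfy $2/p+d/r=d/2$, and let $t_0\in J$, $f\in L^2_x$, $H\in L^{q'}(J)$. Then $z(t):=e^{i(t-t_0)\Delta}f-i\int_{t_0}^te^{i(t-s)\Delta}H(s)\,ds$ is continuous in $L^2_x$, and
\begin{equation}\label{strich}
\|z\|_{L^p_tL^r_x(J\times\R^d)}\lesssim_p\|f\|_2+\|H\|_{L^{q'}(J)}.
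\end{equation}
The pairs $(p,r)=(q,q)$ and $(\infty,2)$ are allowed. We also record the pointwise bound
\begin{equation}\label{lip}
|F(a)-F(b)|\lesssim(|a|+|b|)^{4/d}|a-b| .
\end{equation}

\begin{lemma}[Stability]\label{stab}
Let $J\ni0$ be an interval. Suppose that $y_n\in C^0_tL^2_x$ solve $(i\partial_t+\Delta)y_n=F(y_n)+e_n$ on $J$ in Duhamel form, with $\|y_n\|_{L^q(J)}\le\Lambda$. Let $u_n$ be maximal-lifespan solutions, with lifespans $I_n\ni0$, such that
$$
\delta_n:=\|u_n(0)-y_n(0)\|_2+\|e_n\|_{L^{q'}(J)}\to0 .
$$
Then $J\subset I_n$ for large $n$, and $u_n-y_n\to0$ in $L^\infty_tL^2_x\cap L^q_{t,x}$ on $J$.
\end{lemma}

\begin{proof}
Put $z:=u_n-y_n$. Consider compact intervals $J'$ with $0\in J'\subset J\cap I_n$, and suppose first that $\|u_n\|_{L^q(J')}\le\Lambda+1$. Cut $J'$ at $0$, and then into $O_{\Lambda,\eta}(1)$ intervals on which $u_n$ and $y_n$ have $L^q$ norm at most $\eta$. On such an interval, with $t'$ its endpoint nearest to $0$, \eqref{strich} and \eqref{lip} give
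$$
\|z\|_{L^\infty_tL^2_x\cap L^q_{t,x}}\lesssim\|z(t')\|_2+\eta^{4/d}\|z\|_{L^q_{t,x}}+\delta_n .
$$
For small $\eta=\eta(d)$ we absorb the middle term and iterate, finding that the norm of $z$ on $J'$ is $O_\Lambda(\delta_n)$. For large $n$ this improves our supposition to $\|u_n\|_{L^q(J')}\le\Lambda+\frac12$. By continuity in the endpoints of $J'$, the supposition and the bound on $z$ therefore hold for every $J'$. In particular $S_J(u_n)<\infty$, so $J\subset I_n$ by Theorem \ref{lwp}.
\end{proof}

The next lemma is a form of weak continuity of the flow. Such statements are usually derived from local smoothing (see e.g.\ \cite{gm}); here is a direct argument.

\begin{lemma}[Weakly null data]\label{weak}
Let $u_n$ be solutions on intervals $J_n\ni0$, with $S_{J_n}(u_n)$ bounded and $u_n(0)\rightharpoonup0$ in $L^2_x$. Then $1_{J_n}u_n\to0$ in $L^1_\loc(\R\times\R^d)$.
\end{lemma}

\begin{proof}
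Let $\Omega\subset\R\times\R^d$ be a ball. The operator $Uf:=(e^{it\Delta}f)|_\Omega$ is compact from $L^2_x$ to $L^2(\Omega)$. Indeed, in $UU^*\Phi=1_\Omega\int e^{i(t-s)\Delta}(1_\Omega\Phi)(s)\,ds$, the part $|t-s|<\tau$ has operator norm at most $2\tau$, while the rest has a bounded kernel and so is Hilbert--Schmidt.

The functions $F_n:=1_{J_n}F(u_n)$ are bounded in $L^{q'}(\R)$. Extend $u_n$ to all times by
$$
z_n(t):=e^{it\Delta}u_n(0)-i\int_0^te^{i(t-s)\Delta}F_n(s)\,ds ,
$$
and let $z_n^\tau(t):=e^{i(t-j\tau)\Delta}z_n(j\tau)$ for $j\tau\le t<(j+1)\tau$, $j\in\Z$. For fixed $\tau>0$, the sequence $z_n^\tau$ is precompact in $L^1(\Omega)$, by \eqref{strich} and the compactness of $U$. By \eqref{disp} and Young's inequality,
$$
\|z_n-z_n^\tau\|_{L^{q'}_tL^q_x}\lesssim\Big\|\int_{t-\tau}^t|t-s|^{-2/q}\|F_n(s)\|_{q'}\,ds\Big\|_{L^{q'}_t}\lesssim\tau^{1-2/q}\|F_n\|_{L^{q'}(\R)} .
$$
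Hence $z_n$ is precompact in $L^1(\Omega)$ for every $\Omega$.

It suffices to prove the lemma along a subsequence. So assume that $z_n\to z$ in $L^1_\loc$ and almost everywhere, and that $1_{J_n}\to1_J$ almost everywhere for an interval $J\ni0$. Then $F_n\to1_JF(z)$ almost everywhere, hence weakly in $L^{q'}(\R)$. Since the linear maps in \eqref{strich} are weakly continuous,
$$
z(t)=-i\int_0^te^{i(t-s)\Delta}1_J(s)F(z(s))\,ds .
$$
Thus $z$ is a solution on $J$ with zero datum, and so vanishes on $J$. The same formula then shows that $z=0$ everywhere.
\end{proof}

\section{Concentration on a tube}\label{conc-sec}

For $R\ge1$ let $\Sigma_R:=\{(t,x):R^{-1}\le|t|\le R\}$. By a \emph{tube} we mean a set
$$
\Theta(x_0,\xi_0):=\{(t,x):|t|\le R,\ |x-x_0-2t\xi_0|\le2R\}.
$$
We first show that a free wave with datum in $L^1_x\cap L^\infty_x$ is small on $\Sigma_R$ outside a bounded number of tubes.

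\begin{lemma}[Boundedly many tubes]\label{tubes}
Let $R\ge1$ and $0<\eps<1$. If $\|h\|_1\le1$ and $\|h\|_\infty\le1$, then there is a union $X$ of $O_{R,\eps}(1)$ tubes such that $\|e^{it\Delta}h\|_{L^4(\Sigma_R\setminus X)}\le\eps$.
\end{lemma}

\begin{proof}
The formula for the fundamental solution gives
\begin{equation}\label{kernel}
|e^{it\Delta}h(x)|=|4\pi t|^{-d/2}\Big|Eh\Big(\frac1{4t},\frac x{2t}\Big)\Big|,\qquad
Eh(\sigma,\xi):=\int e^{i\sigma|y|^2-iy\cdot\xi}h(y)\,dy .
\end{equation}
Fix a Schwartz function $\psi\ge0$ with $\psi\ge1$ on $[-R,R]$, whose Fourier transform $\hat\psi(\omega)=\int e^{-i\sigma\omega}\psi(\sigma)\,d\sigma$ is supported in $[-2,2]$. We change variables by \eqref{kernel}, apply Plancherel in $\xi$ to $(Eh)^2$, and use the identity
$$
|x|^2+|y+z-x|^2-|y|^2-|z|^2=2(y-x)\cdot(z-x).
$$
Since $\|h\|_\infty\le1$, the result is
\begin{equation}\label{angles}
\begin{split}
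\|e^{it\Delta}h\|_{L^4(\Sigma_R)}^4&\lesssim_R\iint\psi(\sigma)|Eh(\sigma,\xi)|^4\,d\xi\,d\sigma\\
&=(2\pi)^d\iiint h(y)h(z)\overline{h(x)h(y+z-x)}\,\hat\psi\big(2(y-x)\cdot(z-x)\big)\\
&\lesssim_R\iiint_{|(y-x)\cdot(z-x)|\le1}|h(x)h(y)h(z)|\,dx\,dy\,dz .
\end{split}
\end{equation}

We now prove the lemma for $h$ supported within distance $1$ of an affine $k$-plane $V$, by induction on $k$. The case $k=d$ is the full statement. Below, $0<\delta<1$ is small depending on $R$ and $\eps$.

Suppose $k=0$. By translation we may take $h$ to be supported in the unit ball. Then $|\partial_\sigma Eh|,|\nabla_\xi Eh|\le1$, and $\|Eh(\sigma,\cdot)\|_2\lesssim1$ for all $\sigma$. Take a maximal $1$-separated set of points $(\sigma_j,\xi_j)$ in $\{|\sigma|\le R,\ |Eh|>\delta\}$. As $|Eh|\ge\delta/2$ within distance $\delta/4$ of each point, there are $O_R(\delta^{-d-3})$ of them. Let $X:=\bigcup_j\Theta(0,\xi_j)$. On $\Sigma_R\setminus X$ we have $|x/2t-\xi_j|>1$ for all $j$, and so $|e^{it\Delta}h|\lesssim_R\delta$ by \eqref{kernel}. Since $\|e^{it\Delta}h\|_2\le1$ for all $t$, the $L^4$ norm on this set is $O_R(\delta^{1/2})$, which is at most $\eps$.

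Suppose $k\ge1$. If the $1$-neighbourhood of some $(k-1)$-plane carries more than $\delta$ of the integral of $|h|$, remove that part of $h$, and repeat with what is left. This ends with
$$
h=h_0+h_1+\dots+h_l,\qquad l\le1/\delta,\qquad|h_j|\le|h|,
$$
where each of $h_1,\dots,h_l$ is supported within distance $1$ of a $(k-1)$-plane, and $|h_0|$ has integral at most $\delta$ on every such neighbourhood. Covering a $6$-neighbourhood by $O(1)$ translates of a $1$-neighbourhood, we get
\begin{equation}\label{diffuse}
\int_{\operatorname{dist}(x,W)\le6}|h_0(x)|\,dx\lesssim\delta\quad\text{for every $(k-1)$-plane }W .
\end{equation}
The induction hypothesis, with $\eps\delta/2$ in place of $\eps$, takes care of $h_1,\dots,h_l$. It remains to show that $\|e^{it\Delta}h_0\|_{L^4(\Sigma_R)}\le\eps/2$.

Let $x,y,z$ lie within distance $1$ of $V$ and satisfy $|(y-x)\cdot(z-x)|\le1$. Let $e$ be the component of $y-x$ parallel to $V$. The components of $y-x$ and $z-x$ normal to $V$ have length at most $2$, so $|e\cdot(z-x)|\le5$. If $|e|\le1$, then $y$ is within distance $3$ of $x$, and hence of any fixed $(k-1)$-plane through $x$. If $|e|>1$, then $z$ is within distance $6$ of the $(k-1)$-plane $\{w\in V:e\cdot(w-x)=0\}$, which depends only on $x$ and $y$. Apply \eqref{diffuse} to the $y$ integral in the first case and to the $z$ integral in the second. Then \eqref{angles} gives $\|e^{it\Delta}h_0\|_{L^4(\Sigma_R)}^4\lesssim_R\delta$, which closes the induction.
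\end{proof}

Applying this lemma to one time slice of the nonlinearity yields the concentration that we need.

\begin{proposition}[Concentration]\label{conc}
For each $m>0$ there are $L,R,c>0$ with the following property. Let $u$ be a solution on a compact interval $J$, with $M(u)\le m$ and $\|u\|_{L^q(J)}=L$. Then there are $s\in J$ and $g\in G$ such that the solution $\tilde u:=T_g[u(\cdot+s)]$, whose time interval we call $\tilde J$, obeys
$$
\int_{\tilde J\cap[-R,R]}\int_{|x|\le2R}|\tilde u|\,dx\,dt\ge c .
$$
\end{proposition}

\begin{proof}
Let $L:=1+C_d\sqrt m$, where $C_d$ is the constant in $\|e^{it\Delta}f\|_{L^q(\R)}\le C_d\|f\|_2$. In this proof implied constants may depend on $m$, and functions on $J$ are extended by zero. Define
$$
B(H_1,H_2):=\iint\big|\langle e^{i(t-s)\Delta}H_1(s),H_2(t)\rangle\big|\,ds\,dt .
$$
This is subadditive in each argument. By \eqref{disp} and the Hardy--Littlewood--Sobolev inequality,
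\begin{equation}\label{hls}
B(H_1,H_2)\lesssim\|H_1\|_{L^{q'}(\R)}\|H_2\|_{L^{q'}(\R)} .
\end{equation}
Pairing the Duhamel formula for $u$ with $F(u)$, whose $L^{q'}$ norm is $L^{q-1}$, we obtain $L^q\le C_d\sqrt m\,L^{q-1}+B(F(u),F(u))$. By the choice of $L$,
\begin{equation}\label{large}
B(F(u),F(u))\ge1 .
\end{equation}

\emph{Step 1: Truncation.} Set
$$
\gamma:=\frac1d,\qquad r:=2+\frac4d(1+\gamma),\qquad p:=\frac r{1+\gamma},\qquad\rho(t):=\|u(t)\|_r^p .
$$
Then $p>2$ and $2/p+d/r=d/2$, so $\int\rho\,dt\lesssim1$ by \eqref{strich}. Also $\rho>0$ on $J$, by conservation of mass. One should think of $1/\rho(t)$ as the time scale of $u$ at time $t$. For $K>1$ let
$$
H:=F(u)\,1_{\{\rho(t)/K\le|u|^{4/d}\le K\rho(t)\}} .
$$
Since $|u|^q=|u|^{4/d}|u|^2=|u|^{-4\gamma/d}|u|^r$ and $\int|u|^r\,dx=\rho^{1+\gamma}$, we have for almost every $t$
$$
\int_{|u|^{4/d}<\rho/K}|u|^q\,dx\le\frac mK\rho,\qquad\int_{|u|^{4/d}>K\rho}|u|^q\,dx\le K^{-\gamma}\rho .
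$$
Thus $\|F(u)-H\|_{L^{q'}(\R)}^{q'}\lesssim K^{-\gamma}$. By \eqref{hls} and \eqref{large}, we can fix $K=K(d,m)$ so that $B(H,H)\ge1/2$.

\emph{Step 2: Choice of a slice.} The integrand of $B(H,H)$ is symmetric in $s$ and $t$, so the region $\rho(t)\le\rho(s)$ contributes at least $1/4$. As $\int\rho\lesssim1$, there is an $s\in J$ with $0<\rho(s)<\infty$ and
$$
\int_{\rho(t)\le\rho(s)}\big|\langle e^{i(t-s)\Delta}H(s),H(t)\rangle\big|\,dt\gtrsim\rho(s).
$$
Dilating $u$ by $\lambda$ multiplies $\rho$, $|u|^{4/d}$, and both sides of this inequality by $\lambda^{-2}$. After a time translation and a dilation we may therefore assume that $s=0$ and $\rho(0)=1$. With $h:=H(0)$ and $H':=H1_{\{\rho(t)\le1\}}$, we then have
\begin{equation}\label{pair}
\iint|e^{it\Delta}h|\,|H'|\,dx\,dt\ge c_1
\end{equation}
for some $c_1=c_1(d,m)>0$. The truncation gives $|h|\lesssim\min(1,|u(0)|^2)$, and so $\|h\|_1+\|h\|_\infty\lesssim1$. It also gives $|H'|\le K|u|$ and $\|H'\|_{L^{q'}(\R)}\lesssim1$.

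\emph{Step 3: Choice of a tube.} The times $|t|<1/R$ contribute $O(1/R)$ to \eqref{pair}, by Cauchy--Schwarz in $x$. The times $|t|>R$ contribute $O(R^{-1/q})$, by H\"older and \eqref{disp}. Fix $R=R(d,m)$ so that $\Sigma_R$ contributes at least $c_1/2$.

On $\Sigma_R$ the function $e^{it\Delta}h$ is $O(1)$ in both $L^2_{t,x}$ and $L^\infty_{t,x}$. Hence, on any subset where its $L^4$ norm is small, its $L^q$ norm is small too. Lemma \ref{tubes}, applied to a constant multiple of $h$, and H\"older's inequality now give a union $X$ of $O(1)$ tubes such that $\Sigma_R\setminus X$ contributes at most $c_1/4$ to \eqref{pair}. On $\Sigma_R\cap X$ the integrand is $O(|u|)$. So one of the tubes satisfies
\begin{equation}\label{onetube}
\iint_{\Theta(x_0,\xi_0)}|u|\,dx\,dt\ge c
\end{equation}
with $c=c(d,m)>0$. A translation and a Galilean boost move this tube to $\Theta(0,0)$.
\end{proof}

\section{Proof of Proposition \ref{ps}}\label{ps-sec}

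The minimality of $m_0$ enters through the following lemma.

\begin{lemma}[Nonzero weak limits are strong]\label{strong}
Assume $m_0<\infty$. Let $u_n$ be maximal-lifespan solutions with $\limsup_nM(u_n)\le m_0$ and $S(u_n)\to\infty$. If $u_n(0)\rightharpoonup\phi\ne0$ in $L^2_x$, then $M(\phi)=m_0$ and $u_n(0)\to\phi$ in $L^2_x$.
\end{lemma}

\begin{proof}
Weak convergence gives
$$
\limsup_nM(u_n(0)-\phi)\le m_0-M(\phi),
$$
so we need only exclude $M(\phi)<m_0$. In that case choose $m<m_0$ larger than both $M(\phi)$ and $m_0-M(\phi)$. Let $v$ and $w_n$ be the maximal-lifespan solutions with data $\phi$ and $u_n(0)-\phi$ at time $0$. For large $n$ both are global, with scattering size at most $A(m)$.

The sum $y_n:=v+w_n$ equals $u_n(0)$ at time $0$, and solves \eqref{nls} up to the error $e_n:=F(v)+F(w_n)-F(v+w_n)$. Comparing $v+w_n$ with its larger summand in \eqref{lip}, we find $|e_n|\lesssim|v||w_n|^{4/d}+|v|^{4/d}|w_n|$. Hence
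$$
\|e_n\|_{L^{q'}(\R)}^{q'}\lesssim\sum_{\beta\in\{q',\,q-q'\}}\iint|v|^{q-\beta}|w_n|^\beta\,dx\,dt .
$$
Here $0<\beta<q$. The functions $|w_n|^\beta$ are bounded in $L^{q/\beta}_{t,x}$, and tend to zero locally in measure by Lemma \ref{weak}. They therefore tend to zero weakly. As $|v|^{q-\beta}$ lies in the dual space, $e_n\to0$ in $L^{q'}(\R)$. Lemma \ref{stab} with $J=\R$ now gives $\limsup_nS(u_n)<\infty$, a contradiction.
\end{proof}

Now let $u_n$ and $t_n$ be as in Proposition \ref{ps}, and take $L$ from Proposition \ref{conc} with $m=m_0+1$. For large $n$ there is an interval $J_n=[t_n,t_n']$ in the lifespan of $u_n$ with $\|u_n\|_{L^q(J_n)}=L$. Apply to $u_n$ the time translation and the symmetry which Proposition \ref{conc} provides for $J_n$, and keep the names $u_n,t_n,J_n$ for the transformed objects. This changes neither the hypotheses nor the orbit $Gu_n(t_n)$. Now $0\in J_n$, and no subsequence of $1_{J_n}u_n$ tends to zero in $L^1_\loc$.

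Pass to a subsequence with $u_n(0)\rightharpoonup\phi$. By Lemma \ref{weak}, $\phi\ne0$. By Lemma \ref{strong}, $M(\phi)=m_0$ and the convergence is strong. Let $v$ be the maximal-lifespan solution with $v(0)=\phi$.

Since $S_{[t_n,0]}(u_n)\le L^q$, it follows from \eqref{both} that $S_{\ge0}(u_n)\to\infty$ and $S_{\le0}(u_n)\to\infty$. If $S_{\ge0}(v)$ were finite, then $v$ would exist on $[0,+\infty)$, and Lemma \ref{stab} with $y_n=v$ would bound $S_{\ge0}(u_n)$. So $v$ blows up forward, and for the same reason it blows up backward.

In particular, there is an $a<0$ in the lifespan of $v$ with $S_{[a,0]}(v)>L^q$. By Lemma \ref{stab}, $u_n\to v$ in $L^\infty_tL^2_x\cap L^q_{t,x}$ on $[a,0]$. For large $n$ we thus have
$$
S_{[a,0]}(u_n)>L^q\ge S_{[t_n,0]}(u_n),
$$
which forces $t_n\in[a,0]$. Along a further subsequence $t_n\to t_*\in[a,0]$, and then $u_n(t_n)\to v(t_*)$ in $L^2_x$. This proves Proposition \ref{ps}, and with it Theorem \ref{main}. \qed

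\begin{remark}
Almost periodicity is often used in the form that $\{g(t)u(t):t\in I\}$ is precompact in $L^2_x$ for some $g:I\to G$. To obtain this for $u$ as in Theorem \ref{main}, put $\nu(f):=\sup_{g\in G}|\langle gf,e^{-|x|^2}\rangle|$. This function is continuous and $G$-invariant, and it is positive for $f\ne0$ by Fourier uniqueness. Hence $\inf_t\nu(u(t))>0$ by Proposition \ref{ps}. Choose $g(t)$ achieving at least half of the supremum $\nu(u(t))$. Every sequence $g(t_n)u(t_n)$ then has a subsequence with a nonzero weak limit, and Lemma \ref{strong}, applied to $T_{g(t_n)}[u(\cdot+t_n)]$, makes the convergence strong.
\end{remark}

\section{The spherically symmetric case}

For $d\ge2$ the same proof gives the radial version of the theorem (cf.\ \cite[Section 7]{tvz}). Define $m_{0,\rad}$ as we defined $m_0$, using only spherically symmetric solutions, and let $G_\rad\subset G$ be the subgroup generated by phase rotations and dilations.

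\begin{theorem}[Spherically symmetric minimal-mass blowup solutions]
Let $d\ge2$ and $m_{0,\rad}<\infty$. Then some spherically symmetric maximal-lifespan solution of mass $m_{0,\rad}$ blows up both forward and backward, and every such solution is almost periodic modulo $G_\rad$.
\end{theorem}

\begin{proof}
Weak limits, differences, and the flow all preserve spherical symmetry. So the preceding proof applies once we know that, for spherically symmetric $u$, Proposition \ref{conc} holds with $g$ a dilation, at the cost of enlarging $R$. For this it suffices to show that $|x_0|+|\xi_0|\lesssim1$ in \eqref{onetube}, with constants depending on $d$ and $m$.

A ball of radius $2R$ whose centre is at distance at least $D\gg R$ from the origin has $\gtrsim D/R$ disjoint rotated copies. By Cauchy--Schwarz, the integral of $|u(t)|$ over it is $O(D^{-1/2})$. Fix $D=D(d,m)$ so that the times with $|x_0+2t\xi_0|\ge D$ contribute at most $c/2$ to \eqref{onetube}. The spatial integral in \eqref{onetube} is $O(1)$ at every time, so the set $\{|t|\le R:|x_0+2t\xi_0|<D\}$ has measure $\gtrsim1$. Its measure is at most $D/|\xi_0|$, whence $|\xi_0|\lesssim1$. As the set is non-empty, $|x_0|\le D+2R|\xi_0|\lesssim1$.
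\end{proof}

\end{document}
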